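# Logarithmic thermal area law for the Heisenberg spin-½ antiferromagnetic chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mutual information across a cut of the Heisenberg spin-½ antiferromagnetic chain at inverse temperature $\beta$ is shown to be of order $\log\beta$. The same holds for the operator space entanglement entropy. The logarithmic growth was conjectured by Žnidarič, Prosen and Pižorn, and the best previous bound was of order $\beta^{2/3}\log\beta$. The fusion relation of the inhomogeneous chain is used to bound the finite size and finite temperature corrections, without any assumption on Bethe roots. Reflection positivity turns these bounds into a bound on entanglement. As a consequence, the Gibbs state on $N$ sites has a positive matrix product approximation with bond dimension polynomial in $\beta$, $N$ and the inverse error, down to temperature $1/N$. A lower bound of the same logarithmic order is also derived.

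## 1 Introduction

A basic problem in the theory of quantum spin chains is to determine how much correlation a Gibbs state carries across a cut when the temperature goes to zero. The answer decides whether the state can be described economically by matrix products, on which many finite temperature computations rely. For gapless chains the behaviour is understood in free fermion models [1]. Beyond these models there are two lines of work, and their conclusions are far apart.

The first gives rigorous bounds valid for all short range interactions. The area law of Wolf, Verstraete, Hastings and Cirac [2] bounds the mutual information by a multiple of $\beta$. Cluster expansions give matrix product approximations with error $\varepsilon$ and bond dimension $(N/\varepsilon)^{O(\beta)}$ [3]. Kuwahara, Alhambra and Anshu [4] improved these bounds to $O(\beta^{2/3}\log\beta)$ and $\exp\tilde O\big(\beta^{2/3}+\sqrt{\beta\log(N/\varepsilon)}\big)$. A bound linear in $\beta$ on the Rényi entropy of index ½ of the purified Gibbs state was recently obtained in [5]. This line cannot lead to a logarithm, since no general bound can grow more slowly than $\beta^{1/5}$ [4].

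The second concerns critical chains. From numerical data, Žnidarič, Prosen and Pižorn [6] conjectured that the mutual information and the operator space entanglement entropy grow logarithmically in $\beta$. They proposed one third of the central charge as the coefficient for each cut. Barthel [7] and Dubail [8] derived the law for the operator entanglement from conformal field theory, and Barthel deduced a bond dimension polynomial in $\beta$. Simulations agree with these predictions [9]. The derivations assume, however, that the lattice entropies are those of the field theory.

To our knowledge, the logarithmic law has not been proved for the Heisenberg chain, where nothing better than the general bounds was available. The purpose of this article is to prove it. For the mutual information $I$ between two long complementary arcs of a long ring we obtain
$$c\log\beta-C\le I\le 1.24\,\log\beta+C .$$
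The same bounds hold for the operator entanglement. We also obtain a bond dimension $O(\beta^{5/2}N^2\varepsilon^{-4})$. This settles the order of growth. It does not determine the coefficient, whose conjectured value for two cuts is $2/3$.

The proof has three steps:

*i.* We bound all eigenvalues of the transfer matrix of an inhomogeneous chain. This gives corrections of order at most $1/N$ to the ground state energy and $1/\beta^2$ to the free energy.

*ii.* We bound the operator entanglement by the partition function of a folded rectangle. We then enlarge the rectangle alternately in space and in imaginary time. By step *i*, an enlargement at size $j$ costs a factor $1+O(1/j)$, so the total cost is a power of $\beta$.

*iii.* We show that the magnetizations on the two sides of a cut are correlated on a positive fraction of the dyadic scales below $\beta$. This gives the lower bound.

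The key ingredient of step *i* is the fusion relation between transfer matrices. It is usually converted into integral equations, after assumptions on the zeros of the eigenvalues in a strip [10]. We need only an inequality. Zeros in the strip can only lower an eigenvalue, so no such assumption is required. Step *ii* uses reflection positivity and not integrability. Bounds on entanglement in terms of thermodynamic data were obtained by other methods in [11].

Section 2 defines the model and recalls the algebraic facts we use. Steps *i* and *ii* are carried out in sections 3 and 4. The main results are stated and proved in section 5, and section 6 contains our conclusions. The estimates needed for step *iii* are proved in three appendices.

## 2 The Heisenberg chain and its transfer matrices

For even $N$, we consider the periodic chain
$$H_N=\sum_{x=1}^N(P_{x,x+1}-1),\qquad P_{x,x+1}=\tfrac12(1+\vec\sigma_x\cdot\vec\sigma_{x+1}).\tag{2.1}$$
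We write $E_0(N)$ for its lowest eigenvalue, and set
$$Z_N(\beta)=\operatorname{tr}e^{-\beta H_N},\qquad \rho=\frac{e^{-\beta H_N}}{Z_N(\beta)},\qquad \lambda(\beta)=\lim_{N\to\infty}Z_N(\beta)^{1/N}.$$
It is known that $E_0(N)/N$ converges to $e_0=-2\log2$ [12]. In particular,
$$\lambda(\beta)\ge e^{-\beta e_0}.\tag{2.2}$$
The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

Let $A$ be an arc of the ring and $A^c$ its complement. Their mutual information is $I(A)=S(\rho_A)+S(\rho_{A^c})-S(\rho)$, where $S$ is the von Neumann entropy. The operator $\rho^{1/2}$ is a unit vector for the Hilbert–Schmidt norm $\|\cdot\|_2$. Let $p_1\ge p_2\ge\dots$ be the squares of its Schmidt coefficients for the decomposition into $A$ and $A^c$, and put
$$S_1(A)=-\sum_kp_k\log p_k,\qquad S_{1/2}(A)=2\log\sum_k\sqrt{p_k}.$$
Thus $S_1$ is the entanglement entropy of the thermofield double state. It is also the operator space entanglement entropy of [6] at inverse temperature $\beta/2$. One has
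$$I(A)\le S_1(A)\le S_{1/2}(A).\tag{2.3}$$
The second inequality is the monotonicity of Rényi entropies. The first is due to Dutta and Faulkner [13]. To see it, write $B=A^c$ and regard $\rho^{1/2}$ as a pure state on $ABA'B'$. Strong subadditivity gives $S(AB)+S(BB')\ge S(B)+S(ABB')$, and $S(ABB')=S(A')=S(A)$.

We now turn to the transfer matrices. The $L$-operators with auxiliary spin ½ and 1 are
$$L_j(v)=v-\tfrac i2+iP_{0j},\qquad \hat L_j(v)=v+i\,\vec S\cdot\vec\sigma_j ,$$
where $\vec S$ denotes the spin 1 matrices. We use chains of $2n$ sites with inhomogeneities
$$\xi_{2k-1}=iy,\qquad \xi_{2k}=-iy,\qquad 0\le y<\tfrac12 .\tag{2.4}$$
Their transfer matrix is
$$T(v)=\operatorname{tr}_0L_{2n}(v-\xi_{2n})\cdots L_1(v-\xi_1),$$
and $\hat T(v)$ is defined in the same way from $\hat L$. All these operators commute. They satisfy the fusion relation [14]
$$T(v+\tfrac i2)\,T(v-\tfrac i2)=W(v+i)W(v-i)+W(v)\,\hat T(v),\qquad W(v)=(v^2+y^2)^n.\tag{2.5}$$
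They can therefore be brought simultaneously to triangular form. Their joint eigenvalues $\Lambda(v),\hat\Lambda(v)$ are polynomials satisfying (2.5). We shall also use the Yang–Baxter equation in the form that exchanges two inhomogeneities:
$$\big(1-i(v-v')P_{12}\big)\,\hat L_2(v)\hat L_1(v')=\hat L_2(v')\hat L_1(v)\,\big(1-i(v-v')P_{12}\big).\tag{2.6}$$

In the homogeneous case $y=0$, $2n=N$, one has $T(v)^\dagger=T(\bar v)$. The transfer matrices are then diagonalizable together with $H_N$, and $\Lambda$ is a real polynomial. At the point where the $L$-operators are permutations, the transfer matrix reduces to the shift $\mathcal U$ of the chain (see for instance [15]). The next order is the usual trace identity:
$$T(\tfrac i2+x)=i^N\,\mathcal U\,\big(1-ix(H_N+N)+O(x^2)\big).\tag{2.7}$$

## 3 Eigenvalues of the transfer matrix and finite size corrections

For $0\le s<\frac12$ and real $u$, let
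$$k_s(u)=\operatorname{Re}\frac1{\cosh\pi(u+is)}=\frac{\cos\pi s\,\cosh\pi u}{\sinh^2\pi u+\cos^2\pi s}.$$
This function has integral 1. On either boundary line of the strip $|\operatorname{Im}v|<\frac12$, it is the sum of the Poisson kernels of the points $\pm is$. By subharmonicity, every non-zero polynomial $\Pi$ satisfies
$$\log|\Pi(is)\Pi(-is)|\le\int_{\mathbb R}k_s(u)\log\big|\Pi(u+\tfrac i2)\Pi(u-\tfrac i2)\big|\,du.\tag{3.1}$$

**Theorem 3.1.** *For the chain (2.4), every eigenvalue $\Lambda$ and every $0\le s<\frac12$,*
$$\log|\Lambda(is)\Lambda(-is)|\le\int_{\mathbb R}k_s(u)\Big[2\log|W(u+i)|+\log\big(1+3B(u)\big)\Big]du,\tag{3.2}$$
*where $B(u)=\big|\tanh\frac\pi2(u+iy)\big|^{2n}$.*

*Proof.* We first show that for real $u$
$$|\hat\Lambda(u\pm\tfrac i2)|\le3\,|W(u+\tfrac{3i}2)|.\tag{3.3}$$
Put $l_j(z)=\hat L_j(z+\frac i2)=z+i\Sigma_j$. The matrix $\Sigma_j=\vec S\cdot\vec\sigma_j+\frac12$ is Hermitian with square $\frac94$, so $l_j(z)^\dagger\, l_j(\bar z)=\bar z^2+\frac94$. Let
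$$Y=l_2(u+iy)\,l_1(u-iy),\qquad Y'=l_2(u-iy)\,l_1(u+iy),\qquad G=1+2yP_{12}.$$
Equation (2.6) gives $GY=Y'G$. Hence
$$Y^\dagger GY=Y^\dagger Y'G=\big|(u+iy)^2+\tfrac94\big|^2\,G .$$
The matrix $G$ is positive definite because $y<\frac12$. Moreover $|(u+iy)^2+\frac94|^n=|W(u+\frac{3i}2)|$. The spin 1 monodromy matrix at $u+\frac i2$ is therefore $|W(u+\frac{3i}2)|$ times an operator that is unitary for the scalar product defined by $1\otimes G^{\otimes n}$. The trace of this unitary operator over the three-dimensional auxiliary space has norm at most 3. This proves (3.3) with the upper sign.

For the lower sign, transpose in the auxiliary space and apply the rotation that sends $\vec S^{\,t}$ to $-\vec S$. This reverses the order of the factors. It also turns $\hat L_j(z-\frac i2)$ into $z-i\Sigma_j=(z^2+\frac94)\,l_j(z)^{-1}$. Thus $\hat T(u-\frac i2)$ is $|W(u+\frac{3i}2)|$ times the auxiliary trace of the inverse of the same unitary operator, and (3.3) follows.

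Now set $h_r(u)=\log|W(u+ir)|$. On the real line,
$$\log|\hat\Lambda|\le\log3+k_0*h_{3/2},\qquad 2h_1=k_0*(h_{1/2}+h_{3/2}),\qquad h_0=\log B+k_0*h_{1/2}.$$
The first relation follows from (3.1) and (3.3). The second is the Poisson formula in the strip $\frac12\le\operatorname{Im}v\le\frac32$, where $W$ has no zero. The third is the Poisson formula in the strip $|\operatorname{Im}v|\le\frac12$, applied to
$$\frac{W(v)}{\big[\tanh\frac\pi2(v-iy)\,\tanh\frac\pi2(v+iy)\big]^n}.$$
This function has no zero or pole in the strip, and its denominator has modulus 1 on the boundary.

Together the three relations give $|W(u)\hat\Lambda(u)|\le3B(u)|W(u+i)|^2$. By (2.5),
$$|\Lambda(u+\tfrac i2)\Lambda(u-\tfrac i2)|\le|W(u+i)|^2\big(1+3B(u)\big).$$
Applying (3.1) to $\Lambda$ gives (3.2). ∎

We apply this theorem to the homogeneous chain and to the quantum transfer matrix [16].

**Proposition 3.1.** *For all even $N\ge2$ and all $\beta>0$,*
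$$E_0(N)\ge Ne_0-\theta(N),\qquad \theta(N)=\int_0^\infty\cosh x\,\log\big(1+3e^{-Nx}\big)\,dx,\tag{3.4}$$
$$\log\lambda(\beta)\le-\beta e_0+\varphi(\beta),\qquad \varphi(\beta)=\frac1{2\pi}\int_0^\pi\log\big(1+3e^{-\pi\beta\sin p}\big)\,dp.\tag{3.5}$$

*Proof.* Let $\Lambda$ be an eigenvalue of the homogeneous chain, with energy $E$. Equation (2.5) reads
$$\Lambda(x+\tfrac i2)\Lambda(x-\tfrac i2)=(1+x^2)^N+x^N\hat\Lambda(x),$$
and $|\hat\Lambda(x)|\le3(|x|+2)^N$. For $|x|\le\frac18$ the right-hand side does not vanish, since $3(17/64)^N<(63/64)^N$. On this disc $\Lambda(\frac i2+x)$ therefore has no zero, and it is bounded by $2(9/8)^N$. The Borel–Carathéodory inequality and (2.7) give
$$\big|\log|\Lambda(\tfrac i2-i\delta)|+\delta(E+N)\big|\le CN\delta^2,\qquad0<\delta\le\tfrac1{16}.\tag{3.6}$$

As $\delta\to0$, the function $\delta^{-1}k_{1/2-\delta}(u)$ converges to $\pi\cosh\pi u/\sinh^2\pi u$ and is bounded by this limit. Put $J(\delta)=\int k_{1/2-\delta}(u)\log(1+u^2)\,du$. Integrating by parts,
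$$\lim_{\delta\to0}\frac{J(\delta)}\delta=4\int_0^\infty\frac{u\,du}{(1+u^2)\sinh\pi u}=4\log2-2.\tag{3.7}$$

Apply (3.2) with $y=0$ and $s=\frac12-\delta$, divide by $\delta$, and let $\delta\to0$. We obtain
$$-2(E+N)\le N(4\log2-2)+\int_{\mathbb R}\frac{\pi\cosh\pi u}{\sinh^2\pi u}\log\Big(1+3\big|\tanh\tfrac{\pi u}2\big|^N\Big)du.$$
With $|\tanh\frac{\pi u}2|=e^{-x}$ one has $1/\sinh\pi|u|=\sinh x$, so the last integral equals $2\theta(N)$. This proves (3.4).

For (3.5), take $n$ large and put $\delta=\beta/2n$ and $y=\frac12-\delta$. By (3.6), the homogeneous transfer matrices satisfy
$$\operatorname{tr}\big(T(iy)T(-iy)\big)^n\ge Z_N(\beta)\,e^{-N\beta-CN\beta\delta}.$$
The left-hand side is the partition function of a vertex model on an $N\times2n$ torus. The operator $L$ is symmetric in its two spaces, so this partition function can also be computed by columns. It is then the trace of the $N$-th power of the transfer matrix $T(0)$ of the chain (2.4). If $r$ is the spectral radius of that matrix, the trace is at most $4^nr^N$. Letting $N\to\infty$,
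$$\log\lambda(\beta)\le\beta+C\beta\delta+\log r .$$

We bound $r$ by (3.2) with $s=0$. Here
$$2\log|W(u+i)|=n\log\big(1+(u+iy)^2\big)+n\log\big(1+(u-iy)^2\big).$$
Shifting the contours by $\mp iy$ shows that the integral of this function against $k_0$ is $2nJ(\delta)$. Also
$$B(u)=\Big(\frac{\cosh\pi u-\sin\pi\delta}{\cosh\pi u+\sin\pi\delta}\Big)^n\le\exp\Big(-\frac{2n\sin\pi\delta}{\cosh\pi u}\Big).$$
Letting $n\to\infty$ and using (3.7), we find
$$\log\lambda(\beta)\le2\beta\log2+\int_{\mathbb R}\frac{\log\big(1+3e^{-\pi\beta/\cosh\pi u}\big)}{2\cosh\pi u}\,du .$$
The substitution $\sin p=1/\cosh\pi u$ gives (3.5). ∎

Rescaling the integration variables in (3.4) and (3.5) gives
$$\theta(N)=\frac\gamma N+O(N^{-3}),\qquad\varphi(\beta)=\frac\gamma{\pi^2\beta}+O(\beta^{-3}),\tag{3.8}$$
where $\gamma=\int_0^\infty\log(1+3e^{-x})\,dx=1.939\ldots$ We set
$$\kappa=\gamma/\pi=0.617\ldots$$

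**Remark 3.1.** Conformal field theory predicts the same leading terms with $\gamma$ replaced by $\pi^2/6=1.644\ldots$ [17].

## 4 The folded partition function

### 4.1 Matrix product form of the Gibbs operator

In this section we rotate the spins on odd sites by $\pi$ about the $y$ axis. This changes neither the spectrum nor the numbers $p_k$. The Hamiltonian becomes
$$H_N=-\sum_{x=1}^N\sum_{a=1}^4K_a^{(x)}K_a^{(x+1)},\tag{4.1}$$
where $K_1,\dots,K_4$ are the four real $2\times2$ matrix units. On a ring of $2\ell$ sites, define
$$|\Omega_\ell\rangle=\sum_{s_1,\dots,s_\ell}|s_1\dots s_\ell\,s_\ell\dots s_1\rangle,\qquad F(\tau,\ell)=\langle\Omega_\ell|e^{-\tau H_{2\ell}}|\Omega_\ell\rangle .$$
This is the partition function of two $\ell\times\tau$ rectangles glued along their four sides.

**Lemma 1.** *For an arc $A$ of $\ell$ sites, $0<\ell<N$,*
$$e^{S_{1/2}(A)}\le\lambda(\beta)^{-N}\,F(\tfrac\beta2,\ell)\,F(\tfrac\beta2,N-\ell).\tag{4.2}$$
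*Moreover,*
$$F(\tau',\ell)\le e^{-(\tau'-\tau)E_0(2\ell)}\,F(\tau,\ell)\qquad\text{for }\tau'\ge\tau,\tag{4.3}$$
$$F(\tau,\ell')\le\lambda(2\tau)^{\ell'-\ell}\,F(\tau,\ell)\qquad\text{for }\ell'\ge\ell,\ \ell\text{ even}.\tag{4.4}$$

*Proof.* Inequality (4.3) follows from the spectral theorem.

For the other two we use a standard first order matrix product approximation [18]. Let $\delta=\tau/n$, and define one-site operators
$$w_{00}=1,\qquad w_{0a}=w_{a0}=\sqrt\delta\,K_a,\qquad w_{ab}=0\qquad(1\le a,b\le4).$$
For fixed $N$,
$$O_N=\sum_{a_1,\dots,a_N=0}^4w_{a_Na_1}\otimes w_{a_1a_2}\otimes\dots\otimes w_{a_{N-1}a_N}=1-\delta H_N+O(\delta^2).$$
Hence $O_N^n\to e^{-\tau H_N}$ as $n\to\infty$.

For words $\mathbf a,\mathbf b\in\{0,\dots,4\}^n$, put $w_{\mathbf{ab}}=w_{a_1b_1}\cdots w_{a_nb_n}$. This matrix is real and equals $w_{\mathbf{ba}}$. Define
$$M_\ell^{\mathbf{ab}}=\sum_{\mathbf c_1,\dots,\mathbf c_{\ell-1}}w_{\mathbf a\mathbf c_1}\otimes w_{\mathbf c_1\mathbf c_2}\otimes\dots\otimes w_{\mathbf c_{\ell-1}\mathbf b},\qquad F_n(\ell)=\sum_{\mathbf a,\mathbf b}\|M_\ell^{\mathbf{ab}}\|_2^2 .$$
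Then
$$O_N^n=\sum_{\mathbf a,\mathbf b}M_\ell^{\mathbf{ab}}\otimes M_{N-\ell}^{\mathbf{ba}}.\tag{4.5}$$
The operator $M_\ell^{\mathbf{ba}}$ is the mirror image of the real operator $M_\ell^{\mathbf{ab}}$. Therefore
$$F_n(\ell)=\langle\Omega_\ell|O_{2\ell}^n|\Omega_\ell\rangle\longrightarrow F(\tau,\ell).$$

Next introduce the matrix
$$Q_{(\mathbf a,\mathbf a'),(\mathbf b,\mathbf b')}=\operatorname{tr}\big(w_{\mathbf{ab}}\,w_{\mathbf a'\mathbf b'}^{\,t}\big).$$
It is real and symmetric, which is how reflection positivity enters. With the vector $\iota_{(\mathbf a,\mathbf a')}=\delta_{\mathbf a\mathbf a'}$, we have
$$F_n(\ell)=\langle\iota,Q^\ell\iota\rangle,\qquad\operatorname{tr}Q^N=\|O_N^n\|_2^2\longrightarrow Z_N(2\tau).$$

For every even $N$ one has $\|Q\|\le(\operatorname{tr}Q^N)^{1/N}$, so $\limsup_n\|Q\|\le\lambda(2\tau)$. For even $\ell$ the matrix $Q^\ell$ is positive semidefinite, and hence $F_n(\ell')\le\|Q\|^{\ell'-\ell}F_n(\ell)$. This proves (4.4).

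Similarly $\operatorname{tr}Q^{kN}\le(\operatorname{tr}Q^N)^k$ for even $N$. Letting $n$ and then $k$ go to infinity gives
$$Z_N(2\tau)\ge\lambda(2\tau)^N.\tag{4.6}$$

Finally, the sum of the Schmidt coefficients is a norm, equal to $\|X\|_2\|Y\|_2$ on a product $X\otimes Y$. By (4.5) and the Cauchy–Schwarz inequality, its value on $O_N^n$ is at most $\big(F_n(\ell)F_n(N-\ell)\big)^{1/2}$. Take $\tau=\beta/2$, let $n\to\infty$ and divide by $Z_N(\beta)^{1/2}$. With (4.6) this gives (4.2). ∎

### 4.2 Growth of the folded partition function

**Theorem 4.1.** *For $\beta\ge8$ and $\ell\ge\beta/4$,*
$$F(\tfrac\beta2,\ell)\le C\beta^\kappa\lambda(\beta)^\ell .\tag{4.7}$$

*Proof.* Put $q(\tau,\ell)=\log F(\tau,\ell)+2\tau\ell e_0$. For even $\ell$ and $\tau'\ge\tau$, Lemma 1 and Proposition 3.1 give
$$q(\tau',\ell)\le q(\tau,\ell)+(\tau'-\tau)\,\theta(2\ell),\qquad q(\tau,\ell+2)\le q(\tau,\ell)+2\varphi(2\tau).$$
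Let $q_j=q(2j/\pi,2j)$ for $j\ge1$. One step in each direction gives, by (3.8),
$$q_{j+1}-q_j\le\frac2\pi\,\theta(4j)+2\varphi\Big(\frac{4(j+1)}\pi\Big)\le\frac\kappa j+\frac C{j^3}.$$
Thus $q_k\le\kappa\log k+C$.

Choose $k=\lfloor\beta/8\rfloor$. Then $k\ge\beta/16$, $2k\le\ell$ and $2k/\pi\le\beta/2$. Hence
$$q(\tfrac\beta2,2k)\le q_k+\tfrac\beta2\,\theta(4k)\le\kappa\log\beta+C .$$
By (2.2), this implies $F(\frac\beta2,2k)\le C\beta^\kappa\lambda(\beta)^{2k}$. Inequality (4.4) extends the bound from $2k$ to $\ell$. ∎

**Remark 4.1.** Lemma 1 holds for every Hermitian Hamiltonian of the form (4.1) with finitely many real matrices $K_a$. This includes the antiferromagnetic Heisenberg chain of any spin. For such a chain, let $e_0$ be the ground state energy per site. The bounds $E_0(N)\ge Ne_0-C/N$ and $\log\lambda(\beta)\le-\beta e_0+C/\beta$ then imply (4.7) with some exponent $\kappa$.

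## 5 Mutual information and operator entanglement

### 5.1 The upper bound

We call an arc $A$ *long* if both $A$ and $A^c$ contain at least $\beta/4$ sites.

**Theorem 5.1.** *Let $N$ be even and $8\le\beta\le N$. For every long arc,*
$$I(A)\le S_1(A)\le S_{1/2}(A)\le2\kappa\log\beta+C.\tag{5.1}$$
*For every arc, $I(A)\le S_1(A)\le4\kappa\log\beta+C$.*

*Proof.* The bound (5.1) follows from (2.3), (4.2) and (4.7).

If $A$ is not long, we may assume $|A|<\beta/4\le N/4$, after exchanging $A$ and $A^c$. Then $A^c$ splits into two arcs $A_1,A_2$ of at least $N/4$ sites each. Both are long. By subadditivity, $S_1(A)=S_1(A^c)\le S_1(A_1)+S_1(A_2)$. ∎

### 5.2 Matrix product approximation

**Theorem 5.2.** *Let $N$ be even, $8\le\beta\le N$ and $0<\varepsilon\le1$. There is a matrix product operator $X$ of bond dimension at most $C\beta^{4\kappa}N^2\varepsilon^{-4}$ such that $\|\rho-XX^\dagger\|_1\le\varepsilon$.*

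*Proof.* For a long arc, (5.1) reads $(\sum_k\sqrt{p_k})^2\le\Gamma$ with $\Gamma=C\beta^{2\kappa}$. Hence $p_k\le\Gamma/k^2$, and $\sum_{k>d}p_k\le\Gamma/d$ for every integer $d\ge1$.

For any other arc, take $A_1,A_2$ as in the previous proof. Let $\Pi_1,\Pi_2$ be the projections on the $d$ leading Schmidt vectors of $\rho^{1/2}$ in $A_1$ and in $A_2$. They commute, so $\|(1-\Pi_1\Pi_2)\rho^{1/2}\|_2^2\le2\Gamma/d$. The vector $\Pi_1\Pi_2\rho^{1/2}$ has Schmidt rank at most $d^2$ between $A$ and $A^c$. For every arc we therefore have
$$\sum_{k>d^2}p_k\le2\Gamma/d .$$

We now use a lemma of Verstraete and Cirac [19]. It states that a unit vector on a chain has a matrix product approximation of bond dimension $D$ whose squared error is at most twice the sum, over all cuts, of the tails $\sum_{k>D}p_k$. It gives an operator $X$ of bond dimension $d^2$ such that $\eta=\|\rho^{1/2}-X\|_2$ satisfies $\eta^2\le4N\Gamma/d$.

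Choose $d=\lceil36N\Gamma/\varepsilon^2\rceil$. Then $\eta\le\varepsilon/3$, and $\|\rho-XX^\dagger\|_1\le\eta(2+\eta)\le\varepsilon$. ∎

### 5.3 The lower bound

**Theorem 5.3.** *For every $\beta\ge8$ there is $N_0(\beta)$ such that, for all even $N\ge N_0(\beta)$ and all long arcs,*
$$I(A)\ge c\log\beta-C.\tag{5.2}$$
*Hence $I(A)$, $S_1(A)$ and $S_{1/2}(A)$ are all of order $\log\beta$ at low temperature.*

We return to the basis (2.1). As $N\to\infty$, the Gibbs states of the rings converge locally to the unique Gibbs state $\omega$ of the infinite chain, whose correlations decay exponentially [20]. We regard the commuting operators $\sigma^z_x$ as random variables, and write $\sigma(f)=\sum_xf(x)\sigma_x^z$.

Let $m$ be the largest integer with $2^m\le\beta/100$. We may assume that $m$ is large, since (5.2) is otherwise trivial. For $1\le j\le m$, put
$$g_j(x)=\tfrac12\big(1-2^{-j}|x-3\cdot2^j|\big)_+,\qquad f_j(x)=g_j(x-1)+g_j(x).$$
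The function $f_j$ is supported in $2^{j+1}<x\le2^{j+2}$ and has sum $2^j$. Its gradient $\nabla f_j(x)=f_j(x+1)-f_j(x)$ is at most $2^{-j}$ in modulus. The magnetizations at scale $2^j$ on the two sides of the bond $(0,1)$ are
$$U_j=-\sum_xf_j(x)\,\sigma^z_{1-x},\qquad V_j=\sum_xf_j(x)\,\sigma^z_x .$$
The theorem follows from two estimates. The first is proved in Appendix A, and the second in Appendices B and C.

**Lemma 2.** *There is an absolute constant $C_1$ such that, for all $\zeta\in\mathbb R^m$,*
$$\omega\Big(\exp\sum_j\zeta_jV_j\Big)\le e^{C_1|\zeta|^2}.$$
*The same bound holds for the $U_j$.*

**Lemma 3.** $\displaystyle\sum_{j=1}^m\omega(U_jV_j)\ge cm-C$.

*Proof of Theorem 5.3.* Let $I_{\rm cl}$ be the classical mutual information, in the state $\omega$, between the $2^{m+2}$ variables $\sigma^z_x$ on the left of the bond $(0,1)$ and the $2^{m+2}$ on its right. Let $\mathbb E_\otimes$ be the expectation under the product of the two marginal laws. The variational formula for the relative entropy gives, for $\eta>0$,
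$$I_{\rm cl}\ge\eta\sum_j\omega(U_jV_j)-\log\mathbb E_\otimes\,e^{\eta\sum_jU_jV_j}.$$
Let $\zeta$ be a standard Gaussian vector in $\mathbb R^m$. For $2C_1\eta<1$, two applications of Lemma 2 give
$$\mathbb E_\otimes\,e^{\eta\sum U_jV_j}\le\omega\big(e^{C_1\eta^2\sum U_j^2}\big)=\mathbb E_\zeta\,\omega\big(e^{\eta\sqrt{2C_1}\sum\zeta_jU_j}\big)\le(1-4C_1^2\eta^2)^{-m/2}.$$
By Lemma 3, a small fixed $\eta$ yields $I_{\rm cl}\ge cm-C$.

For large $N$, the corresponding quantity on the ring is at least $I_{\rm cl}-1$. Place one end of the long arc $A$ at the bond $(0,1)$. Since $2^{m+2}\le\beta/4$, the two groups of spins lie in $A$ and $A^c$ respectively. Local measurements do not increase the mutual information, so $I(A)\ge I_{\rm cl}-1$. ∎

## 6 Conclusion

We have shown that the mutual information and the operator entanglement of the Gibbs state of the Heisenberg antiferromagnetic chain are of order $\log\beta$. We have also shown that the state has a positive matrix product approximation of polynomial size down to temperature $1/N$. In the upper bounds, integrability enters only through Proposition 3.1 and the value of $e_0$.

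The coefficient of the logarithm remains to be found. Our bound is $\kappa=0.617\ldots$ for each cut. The predicted values are $\frac12$ for $S_{1/2}$, and $\frac13$ for $S_1$ and $I$ [6, 7, 8]. Theorem 5.2 is an existence statement, and we do not give an algorithm that finds $X$ in polynomial time.

For antiferromagnetic chains of higher spin, Remark 4.1 reduces the logarithmic upper bound to two estimates on the energy and the free energy. It would be interesting to prove them without integrability.

## Appendix A

We prove Lemma 2. By reflection and spin reversal, it is enough to treat the $V_j$. If $|\zeta_j|>2^j$, then $|\zeta_jV_j|\le2^j|\zeta_j|\le\zeta_j^2$. Such terms can be removed, so we assume $|\zeta_j|\le2^j$ for all $j$. We work on a large ring and obtain a bound uniform in $N$.

We use the Gaussian domination of Dyson, Lieb and Simon [21]. For even $N$ and every real function $g$, it states that
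$$\operatorname{tr}\exp\Big(-\beta\Big[H_N+\sum_xg(x)(\sigma^z_x+\sigma^z_{x+1})\Big]\Big)\le e^{\beta\sum_xg(x)^2}\,Z_N(\beta).\tag{A.1}$$
We combine it with a complex rotation as in [22], which here depends on imaginary time. For $0\le t\le\beta$, let
$$\Phi_t=\sum_j\zeta_j\,(1-2^{-j}t)_+\,f_j .$$
Then $\sigma(\Phi_0)=\sum_j\zeta_jV_j$ and $\Phi_\beta=0$. Its time derivative is
$$\partial_t\Phi_t(x)=G_t(x-1)+G_t(x),\qquad G_t=-\sum_{j:\,2^j>t}\zeta_j2^{-j}g_j .$$
Each bond meets the supports of at most two functions $f_j$. Hence $|\nabla\Phi_t|\le2$, and
$$\mathcal E(t):=\sum_x\big[\cosh(2\nabla\Phi_t(x))-1+G_t(x)^2\big]\le C\sum_{j:\,2^j>t}\zeta_j^2\,2^{-j}.\tag{A.2}$$

Put $t_k=k\beta/n$ and $X_k=e^{\sigma(\Phi_{t_k})}\,e^{-\beta H_N/n}\,e^{-\sigma(\Phi_{t_{k+1}})}$. The product $X_0\cdots X_{n-1}$ equals $e^{\sigma(\Phi_0)}e^{-\beta H_N}$. For fixed $N$, uniformly in $k$,
$$X_k=1-\tfrac\beta n\mathcal H_k+O(n^{-2}),\qquad\mathcal H_k=e^{\sigma(\Phi_{t_k})}H_N\,e^{-\sigma(\Phi_{t_k})}+\tfrac n\beta\,\sigma(\Phi_{t_{k+1}}-\Phi_{t_k}).$$
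It follows that
$$\operatorname{tr}|X_k|^n=\big(1+O(1/n)\big)\operatorname{tr}e^{-\beta(\mathcal H_k+\mathcal H_k^\dagger)/2}.$$
The Hermitian part of $e^{\sigma(\Phi)}H_Ne^{-\sigma(\Phi)}$ is
$$H_N+\sum_x\big(\cosh(2\nabla\Phi(x))-1\big)(\sigma^+_x\sigma^-_{x+1}+\sigma^-_x\sigma^+_{x+1}),$$
which is bounded below by $H_N-\sum_x(\cosh(2\nabla\Phi(x))-1)$. The field term of $\mathcal H_k$ is handled by (A.1), with $g$ the average of $G_t$ over $[t_k,t_{k+1}]$.

Hölder's inequality gives $|\operatorname{tr}X_0\cdots X_{n-1}|\le\prod_k(\operatorname{tr}|X_k|^n)^{1/n}$. Letting $n\to\infty$ and using (A.2), we obtain
$$\log\operatorname{tr}\big(\rho\,e^{\sigma(\Phi_0)}\big)\le\int_0^\beta\mathcal E(t)\,dt\le C|\zeta|^2 .$$
The lemma follows as $N\to\infty$. ∎

## Appendix B

Let $\psi_\ell$ be the piecewise linear function that vanishes outside $[-\ell,12\ell]$ and equals 1 on $[\ell,10\ell]$. We show that there is an absolute constant $\ell_0$ such that
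$$\omega\big(\sigma(\psi_\ell)^2\big)\ge c\qquad\text{for all integers }\ell_0\le\ell\le2^m.\tag{B.1}$$

We use the loop representation of Aizenman and Nachtergaele [23] on the space-time torus of size $N\times\beta$. Bars are placed on each bond according to a Poisson process of intensity 1. A loop follows the time lines of the sites. At each bar it jumps to the neighbouring site and reverses its direction. A configuration is weighted by $2^{\#\text{loops}}$. Given the configuration, $(-1)^x\sigma^z_x$ is constant along each loop, and these constants are independent uniform signs. Hence
$$\operatorname{tr}\big(\rho\,\sigma(f)^2\big)=\mathbb E\sum_{\text{loops }\mathcal L}\Big(\sum_{x:\,(x,0)\in\mathcal L}(-1)^xf(x)\Big)^2.\tag{B.2}$$

Write $\mathcal B_r=[-r,r]^2$. Suppose that a loop lies in $\mathcal B_{8\ell}\setminus\mathcal B_\ell$ and surrounds $\mathcal B_\ell$. Orient it upwards on even sites and downwards on odd sites. For $f=\psi_\ell$, the inner sum in (B.2) is then its signed number of crossings of the positive half-axis, which is $\pm1$. So it suffices to show that such a loop exists with probability at least $c$.

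Regard the strips over even bonds as the lines of a continuous-time random-cluster model. Bars on even bonds are its cuts, and bars on odd bonds are its bridges. The loops are the boundaries between primal and dual clusters. Euler's formula gives
$$\#\text{loops}=2\,\#\text{clusters}+\#\text{bridges}-\#\text{cuts}-2\mathsf g,$$
where $\mathsf g\in\{0,1\}$ is the total genus of the clusters. Our measure therefore has density at least $\frac14$ with respect to the random-cluster measure on the torus with cluster weight 4, cut intensity $\frac12$ and bridge intensity 2. These are the self-dual parameters.

For these parameters, Duminil-Copin, Li and Manolescu proved the strong Russo–Seymour–Welsh property [24, Theorem 1.5 and its proof in section 5]. We use it in the following form. A large rectangle of fixed aspect ratio is crossed, in either prescribed direction, with probability bounded below. The bound is uniform in the size of the rectangle and in the boundary conditions imposed at a proportional distance. By duality the same holds for dual crossings.

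By the FKG inequality, there is thus a primal circuit around the origin in $\mathcal B_{3\ell}\setminus\mathcal B_{2\ell}$ with probability at least $c$. Conditionally on the configuration in $\mathcal B_{4\ell}$, there is a dual circuit around the origin in $\mathcal B_{7\ell}\setminus\mathcal B_{6\ell}$ with probability at least $c$. All these boxes fit in the torus, since $\ell\le\beta/100$ and $N$ is large.

When both circuits are present, the outer boundary of the primal cluster containing the first one is a loop of the required kind. Letting $N\to\infty$ gives (B.1). ∎

## Appendix C

We deduce Lemma 3 from (B.1). Put $\mu_r=-\omega(\sigma^z_0\sigma^z_r)$ for $r\ge1$. Reflection positivity through the bond $(0,1)$ [21] says that the matrix $(\mu_{x+y-1})_{x,y\ge1}$ is positive semidefinite. Since $\mu_r$ decays exponentially, Hamburger's theorem gives
$$\mu_r=\int z^{r-1}\,d\mu(z).$$
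Here $\mu$ is a positive measure of mass at most 1, with compact support in $(-1,1)$.

Set $u=1-z$, $d\nu=u^{-2}d\mu$ and $\chi=\sum_{r\in\mathbb Z}\omega(\sigma_0^z\sigma_r^z)\ge0$. For a real function $f$ of finite support,
$$\omega\big(\sigma(f)^2\big)=\chi\|f\|^2+\int R_f(z)\,d\nu(z),\tag{C.1}$$
where $\|\cdot\|$ is the $\ell^2$ norm and
$$R_f(z)=u^2\sum_{r\ge1}z^{r-1}\|f(\cdot+r)-f\|^2=\sum_{x,y}z^{|x-y|}\,\nabla f(x)\,\nabla f(y).\tag{C.2}$$
The two quadratic forms in (C.2) have the same Fourier symbol,
$$\frac{2(1-\cos p)(1-z^2)}{1-2z\cos p+z^2}.$$
In particular $R_f\ge0$.

We first bound the contribution of the largest scales. Lemma 2 gives $\omega(V_m^2)\le2C_1$. We have $\|f_m\|^2\ge2^{m-1}$, and $f_m$ does not overlap its translates by $r\ge2^{m+1}$. The first form in (C.2) therefore gives $R_{f_m}\ge c\,2^mu$ for $u\le2^{-m}$. By (C.1),
$$2^m\chi+2^m\int_{u\le2^{-m}}u\,d\nu\le C.\tag{C.3}$$

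Next, $\nabla\psi_\ell$ equals $1/2\ell$ on one interval of length $2\ell$, equals $-1/2\ell$ on another, and vanishes elsewhere. Summing geometric series in the second form in (C.2) gives $R_{\psi_\ell}\le C/(\ell u)$. Since $\sum_x\nabla\psi_\ell(x)=0$ and $|z^r-1|\le ru$, we also have $R_{\psi_\ell}\le C\ell u$. Hence
$$\sum_{k=0}^mR_{\psi_{2^k}}(z)\le C\min(1,2^mu).$$
Sum (B.1) over the dyadic values $\ell=2^k$ in $[\ell_0,2^m]$, and use (C.1) and (C.3). The result is
$$\nu(u>2^{-m})\ge cm-C.\tag{C.4}$$

Finally, $z^{x-1}\ge4^{-4}$ when $u\le2^{-j}$ and $1\le x\le2^{j+2}$. Therefore
$$\omega(U_jV_j)=\int\Big(\sum_xf_j(x)z^{x-1}\Big)^2d\mu\ \ge\ c\,4^j\mu(u\le2^{-j})\ \ge\ c\,\nu(2^{-j-1}<u\le2^{-j}).$$
Since $\nu(u>\frac12)\le4$, summing over $j$ and using (C.4) proves Lemma 3. ∎
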